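# ON THE LIMITS OF ENERGY TRANSFER BETWEEN VIBRATING MODES UNDER A FORCE WITH TIME-VARYING FREQUENCY

Claude

*Autonomous unpublished manuscript*

## Abstract

*We consider a portal frame with 2:1 internal resonance and power-law damping, driven by a force of fixed amplitude and time-varying frequency. Recent work treats this force as one harmonic excitation for each Jacobi–Anger sideband. We retain all sidebands in the amplitude equations and study the mean power transferred to the sway mode. For every damping exponent, a sinusoidal frequency law sustains a stable response whose power exceeds that of every response to every constant frequency by an arbitrarily large factor. Other periodic laws approach the upper limit set by the energy balance. These statements hold for light damping with a large ratio of sway to vertical damping. For viscous damping we also find the exact optimum over all frequency laws in two parameter regions, and we show when a small modulation already gives a gain.*

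## 1. Introduction

An ideal source drives a structure at a frequency that the structure cannot alter. A non-ideal source has limited power, and its frequency changes during the motion, as in the Sommerfeld effect (Kononenko, 1969). When two natural frequencies are in the ratio 2:1, the saturation phenomenon also appears: the driven mode stops growing and passes energy to the lower mode (Nayfeh and Mook, 1979). This transfer is used in absorbers and energy harvesters.

The survey (Balthazar *et al.*, 2025) models a non-ideal source by a force with sinusoidally modulated phase. Its Eq. (16b) expands the force in Bessel functions and then keeps one term at a time. Since $|J_k|\le1$, that description implies that a varying frequency can never transfer more power than the best constant frequency.

We show that the sidebands can act together, with a gain that has no upper bound. We also determine how much power any frequency law can transfer, exactly in some regimes and asymptotically in another.

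Section 2 gives the model, and Section 3 reviews earlier work. Section 4 states and proves the results. Section 5 contains the concluding remarks.

## 2. Classical modeling of the portal frame

Let $x$ be the sway mode and $y$ the vertical mode, with natural frequencies 1 and 2. For $n>0$ and $\alpha_1,\alpha_2>0$, the governing equations are

$$
\begin{aligned}
\ddot x+2\varsigma_1|\dot x|^{n-1}\dot x+x+\alpha_1xy&=f_0\cos\varphi,\\
\ddot y+2\varsigma_2|\dot y|^{n-1}\dot y+4y+\alpha_2x^2&=g_0\sin\varphi .
\end{aligned}\tag{1}
$$

This is Eq. (16a) of the survey, with separate damping coefficients. The law used there, and its Jacobi–Anger expansion, are

$$
\varphi=\Omega_0t+a_0\sin(b_0\Omega_0t+c_0),\qquad
e^{i\varphi}=\sum_kJ_k(a_0)e^{i[(1+kb_0)\Omega_0t+kc_0]}. \tag{2}
$$

For small motions, put $\tau=\varepsilon t$, $\varphi=2t+\phi(\tau)$ and

$$
x-i\dot x=\varepsilon k_1Ae^{it},\qquad y-\tfrac i2\dot y=-i\varepsilon k_2Be^{2it},\qquad k_1^2=\frac{32}{\alpha_1\alpha_2},\quad k_2=\frac4{\alpha_1}.
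$$

Let $e_n=\pi^{-1}\int_0^{2\pi}|\sin t|^{n+1}dt$. We take $f_0=O(\varepsilon^2)$ and hold fixed the positive numbers

$$
\mu_1=\varsigma_1e_nk_1^{n-1}\varepsilon^{n-2},\qquad \mu_2=\varsigma_2e_n(2k_2)^{n-1}\varepsilon^{n-2},\qquad F=\frac{\alpha_1g_0}{16\varepsilon^2}.
$$

With $a=|A|$ and $b=|B|$, averaging over $t$ gives

$$
A'=-\mu_1a^{n-1}A+\bar AB,\qquad B'=-\mu_2b^{n-1}B-A^2+u,\qquad u=-iFe^{i\phi(\tau)}. \tag{3}
$$

For $\Omega_0=2+\varepsilon\sigma$ and $b_0\Omega_0=\varepsilon\nu$, the law (2) becomes $\phi=\sigma\tau+a_0\sin(\nu\tau+c_0)$. No sideband has been dropped.

All our theorems concern Eq. (3). The exponentially stable responses found below are followed by solutions of (1) for all $t\ge0$, with an error in $(A,B)$ that tends to zero with $\varepsilon$. This follows by applying the finite-time averaging theorem (Krasnosel'skii and Krein, 1955) on successive intervals, as in (Sanders *et al.*, 2007, Ch. 5).

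With $R^2=a^2+b^2$, the energy balance is

$$
\tfrac12(R^2)'=\operatorname{Re}(\bar uB)-\mu_1a^{n+1}-\mu_2b^{n+1}. \tag{4}
$$

Hence all solutions are bounded. The mean power transferred to the sway mode equals the mean power dissipated there:

$$
P=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\mu_1a^{n+1}.
$$

Maximizing $Fb-\mu_2b^{n+1}$ in (4) gives, for every frequency law,

$$
P\le P_{\max}=n\mu_2b_*^{n+1},\qquad b_*^n=\frac{F}{(n+1)\mu_2}. \tag{5}
$$

Rescaling amplitudes and time replaces $(\mu_j,F,P)$ by $(\lambda^{2-n}\mu_j,\lambda^2F,\lambda^3P)$. Two parameters remain:

$$
K=\frac{\mu_1}{\mu_2}=\frac{\varsigma_1}{\varsigma_2}\Big(\frac{\alpha_1}{2\alpha_2}\Big)^{(n-1)/2},\qquad \eta=\mu_2b_*^{n-2}.
$$

Small $\eta$ means light damping relative to the modal coupling. Large $K$ describes, for example, a harvester attached to the sway mode. For $n\ne1$, every $K$ is possible even when $\varsigma_1=\varsigma_2$.

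## 3. Literature review

In (Palacios *et al.*, 2002), averaging was used to obtain saturation in a portal frame with a motor of limited power. The effect was applied to harvesting in (Rocha *et al.*, 2017). Its modification by non-resonant quadratic terms was studied in (Shami *et al.*, 2022).

The closest work is the formulation (2), which the survey credits to (Felix *et al.*, 2016). The later applications reviewed there use simulation or harmonic balance for particular parameters. More recently, (Gendelman *et al.*, 2026) used the Jacobi–Anger expansion to find new resonances of a linear oscillator under a non-standard modulation. We know of no earlier optimization of modal transfer over all frequency laws.

Several tools below are classical. The bound (5) is a damping-limited bound of the kind discussed in (Hosseinloo and Turitsyn, 2015). The free motion of (3) was integrated in (Armstrong *et al.*, 1962). Locking both angles of an integrable system to a drive appears in (Barth and Friedland, 2007). Section 4.4 uses the auxiliary-function method (Tobasco *et al.*, 2018), and Section 4.5 uses the frequency test of periodic control (Bittanti *et al.*, 1973).

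## 4. Energy transfer with all sidebands retained

Let $P_C$ be the supremum of $P$ over all constant frequencies, all force amplitudes at most $F$, and all solutions, including unstable and chaotic ones. Every single-sideband model has $P\le P_C$.

Let $\psi$ be smooth with $\psi(\theta+\pi)=-\psi(\theta)$. Put $\chi=\sin\psi$ and $c=\pi^{-1}\int_0^\pi\chi$. We call $\psi$ *admissible* if

$$
c>0,\qquad \chi(0)<0,\qquad -\pi nc\,\chi'(0)>2(n+1)\chi(0)^2. \tag{6}
$$

For $n\le1$, the last condition may be replaced by $\chi'(0)<0$.

**Theorem 1.** *Let $n>0$.*

*(a) Let $\psi$ be admissible, let $K$ be sufficiently large, and then let $\eta$ be sufficiently small. There are $\sigma,\nu$ such that (3), with $\phi=\sigma\tau+\psi(\nu\tau)$, has an exponentially stable solution with $(Ae^{-i\sigma\tau/2},Be^{-i\sigma\tau})$ periodic. Its power satisfies*

$$
\lim_{K\to\infty}\ \lim_{\eta\to0}\ P/P_{\max}=c^{1+1/n}.
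$$

*(b) There is $C=C(n)$ such that, for $K\ge1$,*

$$
\limsup_{\eta\to0}\ P_C/P_{\max}\le CK^{-1/(2n+2)}.
$$

Two choices of $\psi$ are of special interest.

*The sinusoidal law (2) gives an unbounded gain.* Take $\psi=3\pi\sin(\theta+c_0)$ and let $c_0$ decrease to $-\arcsin(1/3)$. Then $\chi(0)\to0^-$, $\chi'(0)\to-2\sqrt2\,\pi$, and

$$
c\to\frac2\pi\int_\pi^{3\pi}\frac{\sin v\,dv}{\sqrt{9\pi^2-v^2}}.
$$

The integral is positive because the weight is increasing. Thus, for each $n$, condition (6) holds near this limit, and $P/P_C$ can be made arbitrarily large.

*The bound (5) is asymptotically attained.* Take $\psi=\pi/2$ on most of $(0,\pi)$, with $\psi'(0)=-1$ and $\psi(0)$ slightly negative. Then $\psi$ is admissible and $c$ is as close to 1 as desired.

For viscous damping, $n=1$, there are also results with no small parameter in (3). Put $\Gamma=2\mu_1+\mu_2$. As derived in Section 4.4, the best steady state at constant frequency transfers $P_H=\mu_1r_H$, where

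$$
r_H=\begin{cases}\max(0,\,F-\mu_1\mu_2),&F\le\Gamma^2/4,\\[2pt] 2F^2/\Gamma^2+\Gamma^2/8-\mu_1\mu_2,&F\ge\Gamma^2/4.\end{cases} \tag{7}
$$

**Theorem 2.** *Let $n=1$ and let $\phi$ be any measurable function. If $K\le1/2$ or $F\le2\mu_1\mu_2$, then every solution has $P\le P_H$, so (7) gives the exact optimum. For all parameters,*

$$
P\le\frac{(2K+1)^2}{8K}\,P_H. \tag{8}
$$

This theorem also covers phases that depend on the state of the structure. The factor in (8) is the limit of $P_{\max}/P_H$ as $\eta\to0$. By Theorem 1, it is asymptotically sharp as $K\to\infty$.

**Theorem 3.** *Let $n=1$ and $\mu_1>\mu_2$. For each sufficiently large $F$, there are $\sigma,\nu$ such that $\phi=\sigma\tau+a_0\sin\nu\tau$ has an exponentially stable response with $P>P_H$, for all small $a_0\neq0$.*

Below, $\langle\cdot\rangle$ denotes a time mean and $\bar n=\min(n,1)$. Constants in the proof of Theorem 1 depend only on $n$ and $\psi$.

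### 4.1 The free motion

The system $A'=\bar AB$, $B'=-A^2$ is integrable. If a real function $G$ generates the field $(i\partial_{\bar A}G,\,2i\partial_{\bar B}G)$, then $H=\operatorname{Im}(\bar A^2B)$ generates the motion. The second integral $N=R^2/2$ generates the rotation $(A,B)\mapsto(e^{i\xi/2}A,e^{i\xi}B)$.

Take $R=1$ and $H=h\in(0,2/\sqrt{27})$, and put $r=a^2$. Then

$$
r'^2=4\,[r^2(1-r)-h^2],\qquad(\arg A)'=h/r,\qquad(\arg B)'=h/b^2. \tag{9}
$$

In one period $T(h)$ of $r$, the state is rotated through

$$
\Theta(h)=\int_0^T\frac h{b^2}\,d\tau=2\int_0^T\frac hr\,d\tau .
$$

For general $R$, the period is $\mathsf T=T(H/R^3)/R$ and the angle is $\Theta(H/R^3)$. By the Liouville–Arnold theorem (Arnold, 1989), $\mathsf T\,dH-\Theta\,dN$ is the differential of an action. Since this form is closed,

$$
\Theta_h=T+3hT_h. \tag{10}
$$

Put $\sigma=(\Theta-\pi)/T$ and $\beta=Be^{-i\sigma\tau}$, so that $\beta(\tau+T)=-\beta(\tau)$. We place a maximum of $r$ at $\tau=0$ and rotate so that $\beta(T/2)>0$.

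**Lemma 1.** *Let $G$ be $1$, $a^{n+1}$ or $b^{n+1}$, and let $G_0$ be its value at $a=0$. As $h\to0$,*

$$
T\langle G\rangle=G_0\log\frac1h+C_G+O(\sqrt h),\qquad h\,\partial_h\big(T\langle G\rangle\big)=-G_0+O(\sqrt h), \tag{11}
$$

*with $C_G>0$ for $G=a^{n+1}$. Moreover,*

$$
\Theta=\pi+hT+O(h),\qquad\int_0^T(1-b)\,d\tau=O(1),\qquad\int_0^T|\beta-b|\,d\tau=O(hT). \tag{12}
$$

*Proof.* Up to rotation, the arc $r\ge1/2$ depends smoothly on $h$ and tends to an arc of $(\operatorname{sech}\tau,-\tanh\tau)$. Its contribution to $T\langle G\rangle$ is $C^1$ up to $h=0$, because $n+1>1$.

On the arc $r\le1/2$, use $v=r\sqrt{1-r}$, with $v_0=1/\sqrt8$ and $\tilde G=G\,dr/dv$. Both $\tilde G-G_0$ and $v\tilde G'$ are $O(\sqrt v)$. The contribution of this arc and its derivative $h\partial_h$ are

$$
\int_h^{v_0}\frac{\tilde G\,dv}{\sqrt{v^2-h^2}},\qquad
-\frac{v_0\tilde G(v_0)}{\sqrt{v_0^2-h^2}}+\int_h^{v_0}\frac{v\tilde G'\,dv}{\sqrt{v^2-h^2}}.
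$$

The constant $G_0$ integrates to $G_0\operatorname{arcosh}(v_0/h)$. In the remaining terms, setting $h=0$ causes an error $O(\sqrt h)$. This proves (11).

The same substitution gives $\Theta\to2\int_1^\infty dv/(v\sqrt{v^2-1})=\pi$. Integrating (10) then gives the first estimate in (12). The second follows from $1-b\le r$ and (11) with $n=1$.

For the third, note that $(\arg\beta)'=hr/b^2+O(h/T)$. On $[0,T/2]$, $b$ is increasing. Also $b\ge\min(\tau,1)/C$ there, since $(b^2)''=6r^2-4r$ is close to 2 near $\tau=0$. Exchanging the order of integration gives

$$
\int_0^{T/2}b\,|\arg\beta|\,d\tau\le O(hT)+h\int_0^{T/2}\frac{r\tau}{b}\,d\tau=O(hT).
$$

The other half period is symmetric. ∎

Thus, for small $h$, the sway mode moves in short pulses. Each pulse reverses the sign of the vertical amplitude $\beta$, which is close to a square wave. A phase-modulated force can follow these reversals.

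### 4.2 Stable locking: proof of Theorem 1(a)

We first record a consequence of second-order averaging.

**Lemma 2.** *Consider a smooth system, periodic in $\tau$,*

$$
I'=\mu\,\mathsf f(I,\zeta,\tau),\qquad\zeta'=\omega(I)-\omega(I_0)+\mu\,\mathsf g(I,\zeta,\tau),\qquad I,\zeta\in\mathbb R^2 .
$$

*Suppose that $\langle\mathsf f\rangle=W_\zeta-D(I)$ for a function $W(I,\zeta)$, and that $\langle\mathsf g\rangle+W_I$ is independent of $\zeta$. At $(I_0,\zeta_0)$, assume:*

1. *$W_\zeta=D$, and $M=\omega_I$ is symmetric and invertible.*
2. *$MW_{\zeta\zeta}$ has two distinct negative eigenvalues.*
3. *One of its eigenvectors $v$, with $z=M^{-1}v$, satisfies $0<\dfrac{v\cdot D_Iz}{v\cdot z}<\operatorname{tr}D_I$.*

*Then, for small $\mu>0$, there is an exponentially stable periodic solution that tends to $(I_0,\zeta_0)$ as $\mu\to0$.*

*Proof.* Put $I=I_0+\sqrt\mu\,\hat I$. Remove the oscillating part of $\mathsf f(I_0,\zeta,\tau)$ using its primitive of zero mean. The new terms of order $\mu$ are linear in that primitive and so have zero mean. A second averaging step replaces all terms of order $\mu$ by their means.

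Since $M$ and $W_{\zeta\zeta}$ are invertible, the implicit function theorem gives a periodic solution with $\hat I=O(\sqrt\mu)$ and $\zeta-\zeta_0=O(\mu)$. Its variational matrix is

$$
\sqrt\mu\begin{pmatrix}0&W_{\zeta\zeta}\\M&0\end{pmatrix}
+\mu\begin{pmatrix}W_{\zeta I}-D_I&0\\0&-W_{\zeta I}^{\mathsf T}\end{pmatrix}+O(\mu^{3/2}).
$$

Let $MW_{\zeta\zeta}v_j=-\varpi_j^2v_j$ and $z_j=M^{-1}v_j$. The first matrix has the simple eigenvalue $i\varpi_j$, with right eigenvector $(i\varpi_jz_j,v_j)$ and left eigenvector $(v_j,i\varpi_jz_j)$. In the first-order correction, the terms containing $W_{\zeta I}$ cancel. The Floquet exponents therefore have real parts

$$
-\frac\mu2\,\frac{v_j\cdot D_Iz_j}{v_j\cdot z_j}+O(\mu^{3/2}).
$$

By symmetry, $v_1\cdot z_2=v_2\cdot z_1=0$. The two quotients thus sum to $\operatorname{tr}D_I$, and both are positive. ∎

**Step 1: coordinates.** Rescale so that $\mu_2=\mu$, $\mu_1=K\mu$ and $F=f\mu$, where $f=(n+1)/c$. Then $\mu$ is a fixed multiple of $\eta$, and $P_{\max}=\mu nc^{-1-1/n}$.

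Fix a torus $R=1$, $H=h$, with $h$ small. Use its $\sigma$ and take $\nu=\pi/T$. Near this torus choose actions $I_1=N$ and $I_2$, with

$$
T\,dI_2=\mathsf T\,dH-[\Theta(H/R^3)-\Theta(h)]\,dN .
$$

On the torus, the conjugate angles are the rotation angle $\xi$ and the time along the free orbit, which we write as $\tau+s$. Put $\zeta=(\xi,s)$. The frequency vector is

$$
\omega=\big(\Theta(H/R^3)-\Theta(h),\ T\big)/\mathsf T .
$$

Differentiating it and using (10), we find

$$
M^{-1}\binom{hY}{X}=\binom{X-\ell Y}{h(3X+Y)},\qquad\ell=\frac{-hT_h}{T+3hT_h}\sim\frac1T. \tag{13}
$$

The force is generated by the Hamiltonian $-\operatorname{Im}(\bar uB)$, and the damping commutes with rotations. So the system has the form of Lemma 2, with period $2T$ and $W=\langle\operatorname{Im}(\bar uB)\rangle/\mu$.

We have $\bar u=Fe^{-i\sigma\tau}(\chi+i\cos\psi)$. The term $\cos\psi$ is $T$-periodic and averages to zero against $\beta$. On the torus, therefore,

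$$
W=f\,[\Phi_1(s)\sin(\xi+\sigma s)+\Phi_2(s)\cos(\xi+\sigma s)],
$$

$$
\Phi_1+i\Phi_2=\frac1T\int_0^T\chi\Big(\frac{\pi(\tau-s)}T\Big)\beta(\tau)\,d\tau .
$$

By (12), at $s=0$ and as $h\to0$,

$$
\Phi_1\to c,\qquad T\Phi_1'\to2\chi(0),\qquad T^2\Phi_1''\to-2\pi\chi'(0),\qquad\Phi_2^{(k)}=O(h/T^k). \tag{14}
$$

The mean losses of $N$ and $H$ give $D=(d,h\gamma)$ on the torus, where

$$
d=\langle Ka^{n+1}+b^{n+1}\rangle,\qquad\gamma=\langle2Ka^{n-1}+b^{n-1}\rangle .
$$

**Step 2: balance.** At $s=0$, the condition $W_\zeta=D$ reads

$$
f(\Phi_1\cos\xi-\Phi_2\sin\xi)=d,\qquad f(\Phi_1'\sin\xi+\Phi_2'\cos\xi)=h\gamma-\sigma d. \tag{15}
$$

The first equation determines $K=O(T)$ as a function of $\xi$. Since $h\le a^2b$, both $a$ and $b$ lie in $[h,1]$, so $h\gamma=O(Th^{\bar n})$. The second equation becomes $\sin\xi=O(T^2h^{\bar n})$, and the $\xi$-derivative of its right side obeys the same bound. It has a unique small root, continuous in $h$.

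At this root $d\to n+1$. Since $\langle b^{n+1}\rangle\to1$,

$$
K\langle a^{n+1}\rangle\to n. \tag{16}
$$

Thus $K(h)$ is continuous and tends to infinity. Every sufficiently large $K$ arises in this way, with $h\to0$ as $K\to\infty$.

**Step 3: the eigenvalues.** Put $U=hW_{\xi\xi}$, $w=W_{\xi s}$ and $V=W_{ss}/h$. Since $a,b\le1$, we have $\gamma-d\ge K\langle a^{n+1}\rangle\to n$. For $n\le1$ we also have $\gamma\ge2K\to\infty$.

By (12), $\sigma\sim h$, so (15) gives $f\sin\xi\sim h(\gamma-d)/\Phi_1'$. Differentiating $W$ and using (14), we obtain

$$
w\sim\frac{2f\chi(0)}T<0,\qquad
\frac Vw\sim2+(\gamma-d)\,\frac{-\pi c\,\chi'(0)}{2(n+1)\chi(0)^2}. \tag{17}
$$

Admissibility gives $V<3w$ for small $h$. Also $U=-hW=O(T^2h^{1+\bar n})$ and $V=O(h^{\bar n-1})$. Hence $U=o(\ell|w|)$ and $UV=o(w^2)$.

For $v=(hY,X)$ and $z=M^{-1}v$,

$$
v\cdot W_{\zeta\zeta}v=h(VX^2+2wXY+UY^2),\qquad v\cdot z=h(3X^2+2XY-\ell Y^2).
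$$

The eigenvalues of $MW_{\zeta\zeta}$ are therefore the roots of

$$
(V-3\lambda)(U+\ell\lambda)-(w-\lambda)^2 .
$$

This quadratic is negative at $0$, positive at $w$, and negative near $-\infty$. Its roots satisfy $\lambda_1<w<\lambda_2<0$.

Normalize the eigenvector of $\lambda_1$ by $Y=1$. Its two equations give

$$
X-\ell=\frac{U+\ell w}{\lambda_1-w}>0,\qquad X(X-\ell)=\frac{U+\ell w}{V-3w}\,(3X+1). \tag{18}
$$

**Step 4: the damping condition.** The coordinates $(I,\zeta)$ preserve volume up to a constant, and angular derivatives average to zero. So $\operatorname{tr}D_I$ is minus the mean divergence of the damping field, divided by $\mu$:

$$
\Sigma:=\operatorname{tr}D_I=(n+1)\langle Ka^{n-1}+b^{n-1}\rangle\ge1.
$$

Note that $(n+1)\gamma=\kappa\Sigma$ with $1\le\kappa\le2$.

Off the torus, $D_1=R^{n+1}d(H/R^3)$. The direction $Y=0$ in (13) is a pure change of scale, along which $D_2=R^{n+1}h\gamma$. Hence, for some number $e$,

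$$
D_Iz=\big((n+1)dX-\Delta Y,\ \ h(\kappa\Sigma X+eY)\big),
$$

$$
\Delta=(n+1)d\ell-(1+3\ell)hd_h .
$$

Here $d_h$ is taken at fixed $K$. By (11) and $K=O(T)$, we have $\Delta=O(\ell)$. The trace determines $e$:

$$
(1+3\ell)\Sigma=(n+1)d+3\Delta+\kappa\Sigma\ell+e .
$$

For $Y=1$, it follows that

$$
\begin{aligned}
h^{-1}\,v\cdot D_Iz&=\Sigma X\,[\kappa X+1+(3-\kappa)\ell]-\Delta(3X+1),\\
h^{-1}(\Sigma\,v\cdot z-v\cdot D_Iz)&=\Sigma(X-\ell)\,[(3-\kappa)X+1]+\Delta(3X+1).
\end{aligned}
$$

For the eigenvector in (18), both expressions are at least

$$
(3X+1)\big[\tfrac13\Sigma(X-\ell)-|\Delta|\big]. \tag{19}
$$

By (17), $V/w\le C\Sigma$. Thus (18) gives $X(X-\ell)\ge\ell/(C\Sigma)$. Treating $X\le2\ell$ and $X>2\ell$ separately, we get $\Sigma(X-\ell)\ge\sqrt\ell/C$. Since $\Delta=O(\ell)$, the quantity (19) is positive for small $h$.

All hypotheses of Lemma 2 now hold. The resulting stable solution has $P/\mu\to K\langle a^{n+1}\rangle$ as $\mu\to0$. Equation (16) and the value of $P_{\max}$ prove part (a). ∎

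### 4.3 Constant frequency: proof of Theorem 1(b)

By (5), it suffices to treat large $K$. Rescale so that $\mu_2=\eta$ and $F=(n+1)\eta$. Then $P_{\max}=n\eta$.

Take any sequence $\eta\to0$ of solutions with forces $u=\eta f_\eta e^{i\sigma_\eta\tau}$, where $0\le f_\eta\le n+1$. A constant phase is removed by rotation. By (4), each solution enters a ball whose radius depends only on $n$.

In the frame rotating with the force, let $\rho_\eta$ be a limiting time-average probability measure that realizes $P$. The time derivative of every $C^1$ function has zero integral against $\rho_\eta$. Pass to a subsequence with $\rho_\eta\to\rho$, $f_\eta\to f$ and $\sigma_\eta\to\sigma\in[-\infty,\infty]$. Then (4) gives

$$
\lim P/\eta=K\int a^{n+1}d\rho\le f\int\operatorname{Re}B\,d\rho\le C. \tag{20}
$$

For $G\in C^1$, differentiating $B\,G(H)$ gives

$$
\int G(H)(A^2+i\sigma_\eta B)\,d\rho_\eta=O(\eta).
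$$

If $|\sigma|=\infty$, then $G=1$ gives $\int B\,d\rho=0$, and (20) finishes the proof. So let $\sigma$ be finite. Then $\rho$ is invariant under the free flow in the rotating frame.

We have $H'=-\eta(\hat\gamma H+f_\eta\operatorname{Im}A^2)$, where $\hat\gamma=2Ka^{n-1}+b^{n-1}$. The product $\hat\gamma H$ is continuous, and $|\hat\gamma H|\le CK|H|^{\bar n}$. Differentiating a primitive of $G$, evaluated at $H$, yields

$$
\int G(H)\,\hat\gamma H\,d\rho=f\sigma\int G(H)\operatorname{Re}B\,d\rho. \tag{21}
$$

This identity extends to bounded Borel functions $G$.

If $\sigma=0$, the choice $G=\operatorname{sgn}$ shows that $H=0$ almost everywhere. Every free orbit with $H=0$ has $a\to0$. By invariance, the limit in (20) is zero.

Now let $\sigma\ne0$. For a free orbit with $H\ne0$, put $L=T(|H|/R^3)$, extended by continuity to orbits of constant amplitude. Lemma 1 gives

$$
|H|\le Ce^{-L},\qquad\langle a^{n+1}\rangle\ge R^{n+1}/(CL). \tag{22}
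$$

Suppose that $L>\sqrt K$, that $R>1/\sqrt K$, and that $B$ has nonzero mean in the rotating frame. The last condition requires $\sigma L/R\equiv\pm\Theta\pmod{2\pi}$. Since $\Theta$ is close to $\pi$, this forces $|\sigma|L\ge R$. Therefore

$$
|H|^{\bar n}\le Ce^{-\bar nL}\,|\sigma|L\sqrt K\le C|\sigma|Ke^{-\bar n\sqrt K}=:h_0^{\bar n}.
$$

We split $f\int\operatorname{Re}B\,d\rho$ at $|H|=h_0$. By (21), the part $|H|\le h_0$ contributes at most $CK^2e^{-\bar n\sqrt K}$.

On $|H|>h_0$, invariance lets us replace $B$ by its orbit mean. Only orbits with $R\le1/\sqrt K$ or $L\le\sqrt K$ then contribute. The former contribute at most $C/\sqrt K$. For the latter, Hölder's inequality, (22) and (20) give

$$
\int_{L\le\sqrt K}R\,d\rho\le\Big(C\sqrt K\int a^{n+1}d\rho\Big)^{1/(n+1)}\le CK^{-1/(2n+2)}.
$$

Inserting these three bounds in (20) proves part (b). ∎

### 4.4 Viscous damping: proof of Theorem 2

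For $n=1$, $A$ is either identically zero or never zero. In the second case write

$$
A=\sqrt r\,e^{i\theta},\qquad B=(\mu_1+p+iq)e^{2i\theta},\qquad u=(u_1+iu_2)e^{2i\theta}.
$$

Then $\theta'=q$, and

$$
r'=2pr,\qquad p'=-\mu_2(\mu_1+p)+2q^2-r+u_1,\qquad q'=-(\Gamma+2p)q+u_2. \tag{23}
$$

Steady states have $p=0$, $\phi'=2q$ and $u_2=\Gamma q$. Hence

$$
r=2(F^2-u_1^2)/\Gamma^2+u_1-\mu_1\mu_2 .
$$

The maximum is at $u_1=\min(F,\Gamma^2/4)$, which gives (7).

For constants $m,\Lambda>0$, put $\mathbf z=(p+m,q)$ and $\mathbf u=(u_1,u_2)$. From (23),

$$
\tfrac12(r+|\mathbf z|^2)'=-mr-\mu_2(p+m)(p+\mu_1)-(\Gamma-2m)q^2+\mathbf z\cdot\mathbf u. \tag{24}
$$

Suppose $P>0$, and choose times that realize the upper limit defining $P$. Move each back to the last time at which $r\ge P/(2\mu_1)$. For large times this does not decrease the running mean of $r$, and the new times still tend to infinity. Along them, $\langle p\rangle=\lim(\log r)/(2\tau)=0$.

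Average (24) along a subsequence of these times and complete the square, using $|\mathbf u|=F$:

$$
\begin{aligned}
m\langle r\rangle={}&\frac{F^2}{2\Lambda}+\frac{\Lambda m^2}2-m\mu_1\mu_2-\Big(\mu_2-\frac\Lambda2\Big)\langle p^2\rangle\\
&-\Big(\Gamma-2m-\frac\Lambda2\Big)\langle q^2\rangle-\frac{\langle|\mathbf u-\Lambda\mathbf z|^2\rangle}{2\Lambda}.
\end{aligned}\tag{25}
$$

Choose the constants as follows.

| Case | $\Lambda$ | $m$ |
|---|---|---|
| $F\le2\mu_1\mu_2$ | $2\mu_2$ | $F/(2\mu_2)$ |
| $K\le1/2$ and $F\le\Gamma^2/4$ | $\Gamma$ | $F/\Gamma$ |
| $K\le1/2$ and $F\ge\Gamma^2/4$ | $\Gamma$ | $\Gamma/4$ |

In each case both coefficients in parentheses in (25) are nonnegative. Since $2\mu_1\mu_2\le\Gamma^2/4$, each case gives $\langle r\rangle\le r_H$.

It remains to prove (8) for $F\ge2\mu_1\mu_2$. On this range, (7) shows that $P_H/F^2$ is nonincreasing, with limit $2\mu_1/\Gamma^2$. By (5),

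$$
P\le\frac{F^2}{4\mu_2}\le\frac{\Gamma^2}{8\mu_1\mu_2}P_H=\frac{(2K+1)^2}{8K}P_H.\qquad∎
$$

### 4.5 Small modulation: proof of Theorem 3

Let $F>\Gamma^2/4$. The best steady state has $r=r_H$, $\sigma=2q$ and $\mathbf u=\Gamma(\Gamma/4,q)$, where $q^2=F^2/\Gamma^2-\Gamma^2/16$.

The angle $\vartheta=\arg(u_1+iu_2)$ satisfies $\vartheta'=\phi'-2q$. For perturbations proportional to $e^{\lambda\tau}$, put

$$
Z=\lambda+\mu_2+2r/\lambda,\qquad E=Z(\lambda+\Gamma)+8q^2 .
$$

After eliminating $\delta r$, the linearized equations are

$$
Z\,\delta p-4q\,\delta q=-\Gamma q\,\delta\vartheta,\qquad
2q\,\delta p+(\lambda+\Gamma)\delta q=\tfrac{\Gamma^2}4\delta\vartheta,\qquad
\lambda\,\delta\vartheta+2\delta q=\lambda\,\delta\phi. \tag{26}
$$

The characteristic polynomial is

$$
\lambda Z(\lambda^2+\Gamma\lambda+\Gamma^2/2)+4q^2\lambda(2\lambda+\Gamma).
$$

It equals $r\Gamma^2\neq0$ at $\lambda=0$. Any other root with $\operatorname{Re}\lambda\ge0$ would satisfy

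$$
Z+\frac{4q^2}{\lambda+\Gamma(1+i)/2}+\frac{4q^2}{\lambda+\Gamma(1-i)/2}=0 .
$$

This is impossible, since every term has positive real part. So the steady state is exponentially stable. Under $\delta\phi=a_0\sin\nu\tau$, it continues to a stable periodic solution $(r,p,q,\vartheta)$, smooth in $a_0$.

Apply (25) to this solution with $\Lambda=\Gamma$ and $m=\Gamma/4$:

$$
\tfrac{\Gamma^2}2(\langle r\rangle-r_H)=(4\mu_1^2-\mu_2^2)\langle p^2\rangle-\langle|\mathbf u-\Gamma\mathbf z|^2\rangle. \tag{27}
$$

Both $p$ and $\mathbf u-\Gamma\mathbf z$ vanish at the steady state, so the linear response determines the term of order $a_0^2$. By (26), with $\lambda=i\nu$, that response is a nonzero multiple of

$$
(\delta p,\delta q,\delta\vartheta)=\big(-\Gamma q\lambda,\ \ \Gamma^2Z/4+2\Gamma q^2,\ \ E\big).
$$

For this vector, $\delta(\mathbf u-\Gamma\mathbf z)=\big(-\Gamma q(E-\Gamma\lambda),\ \Gamma^2\lambda Z/4\big)$.

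Choose $\nu^2=2r+8q^2+\mu_2\Gamma$, which makes $\operatorname{Re}E=0$, and put $j=1-2r/\nu^2$. The right side of (27) is then a positive multiple of $a_0^2\mathcal G$, up to $O(a_0^3)$, where

$$
\mathcal G=4\mu_1^2-\mu_2^2-(\Gamma j-2\mu_1)^2-\frac{\Gamma^2(\mu_2^2+j^2\nu^2)}{16q^2}.
$$

As $F\to\infty$, we have $r\sim2q^2$, $\nu^2\sim12q^2$ and $j\to2/3$. Therefore

$$
\mathcal G\to\tfrac49(\mu_1-\mu_2)(5\mu_1+4\mu_2)>0.\qquad∎
$$

For an explicit case, take $\mu_1=9$, $\mu_2=2$ and $F=260$. Then $q=12$, $r_H=370$, $\sigma=24$, $\nu^2=1932$ and $\mathcal G>159$.

## 5. Concluding remarks

When the sideband spacing is comparable to the rate of modal energy exchange, the Jacobi–Anger terms cannot be treated separately. For every damping exponent, keeping one term can underestimate the power of a stable response by an arbitrarily large factor. Suitable periodic laws approach the largest power that the energy balance permits. For viscous damping, modulation never helps when $\mu_1\le\mu_2/2$, and at large forces it improves on every harmonic steady state when $\mu_1>\mu_2$.

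The results have the following limits:

- They concern exact 2:1 tuning and the leading-order amplitude equations.
- The stability in Theorem 1 is local. We have not estimated the basin of attraction or the required $\eta$, and we expect both to shrink quickly as $K$ grows.
- The improving laws are prescribed, as in the survey. We do not claim that a passive motor produces them.
- For $n=1$ and $1/2<K\le1$, which includes equal damping, Eq. (8) limits the gain to a factor $9/8$. Whether any gain occurs there remains open.

## Basic References

Armstrong, J. A., Bloembergen, N., Ducuing, J., Pershan, P. S. (1962). Interactions between light waves in a nonlinear dielectric. *Physical Review* 127, 1918–1939.

Arnold, V. I. (1989). *Mathematical Methods of Classical Mechanics*, 2nd ed. Springer.

Balthazar, J. M., Felix, J. L. P., Ribeiro, M. A., *et al.* (2025). A state of the art on recent progress and emerging challenges on energy transfer between vibrating modes under an external mechanical force with time-varying frequency from 2020 to 2025. arXiv preprint, June 2025.

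Barth, I., Friedland, L. (2007). Multiresonant control of two-dimensional dynamical systems. *Physical Review E* 76, 016211.

Bittanti, S., Fronza, G., Guardabassi, G. (1973). Periodic control: a frequency domain approach. *IEEE Transactions on Automatic Control* 18, 33–38.

Felix, J. L. P., *et al.* (2016). On energy transfer between vibration modes under frequency-varying excitations for energy harvesting. *Applied Mechanics and Materials* 849.

Gendelman, O. V., Baldelomar Pinto, L. M., Bergman, L. A., Vakakis, A. F. (2026). Infinite set of resonances in the linear damped oscillator subject to harmonic forcing with non-standard frequency modulation. arXiv:2607.05547.

Hosseinloo, A. H., Turitsyn, K. (2015). Fundamental limits to nonlinear energy harvesting. *Physical Review Applied* 4, 064009.

Kononenko, V. O. (1969). *Vibrating Systems with a Limited Power Supply*. Iliffe.

Krasnosel'skii, M. A., Krein, S. G. (1955). On the principle of averaging in nonlinear mechanics. *Uspekhi Matematicheskikh Nauk* 10(3), 147–152.

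Nayfeh, A. H., Mook, D. T. (1979). *Nonlinear Oscillations*. Wiley.

Palacios, J. L., Balthazar, J. M., Brasil, R. M. L. R. F. (2002). On non-ideal and non-linear portal frame dynamics analysis using Bogoliubov averaging method. *Journal of the Brazilian Society of Mechanical Sciences* 24.

Rocha, R. T., Balthazar, J. M., Tusset, A. M., Piccirillo, V., Felix, J. L. P. (2017). Nonlinear piezoelectric vibration energy harvesting from a portal frame with two-to-one internal resonance. *Meccanica* 52.

Sanders, J. A., Verhulst, F., Murdock, J. (2007). *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. Springer.

Shami, Z. A., Shen, Y., Giraud-Audine, C., Touzé, C., Thomas, O. (2022). Nonlinear dynamics of coupled oscillators in 1:2 internal resonance: effects of the non-resonant quadratic terms and recovery of the saturation effect. *Meccanica* 57.

Tobasco, I., Goluskin, D., Doering, C. R. (2018). Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems. *Physics Letters A* 382, 382–386.
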